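\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ud}{\,\mathrm{d}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Local universality in Muttalib--Borodin ensembles\\ with general potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
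We study $n$ particles on the half-line with joint density proportional to
$$
\prod_{i<j}(x_j-x_i)(x_j^\theta-x_i^\theta)\prod_{j}x_j^\alpha e^{-nV(x_j)},\qquad \alpha>-1,\quad\theta>0,
$$
where $V$ is a locally H\"older continuous confining potential. We prove that the correlation kernel converges to the sine kernel in the bulk, to the Airy kernel at a soft edge, and to Borodin's kernel at the hard edge. The only further hypothesis is a local expansion at the point in question. The potential need not be analytic or convex, and the limiting measure may have any number of cuts. We also treat the points of $(0,\infty)$ where the limiting density vanishes to higher order, and show that the limit there does not depend on $\theta$. For real analytic $V$ this accounts for every point of the support other than the origin. The proofs rest on a rigidity estimate, which follows from a maximum principle for the two-body interaction.
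\end{abstract}

\section{Introduction and statement of the main results}

\subsection{Muttalib--Borodin ensembles}

Fix $\theta>0$ and $\alpha>-1$. The Muttalib--Borodin ensemble with potential $V$ is the probability density
\begin{equation}\label{eq:MB}
\frac1{Z_n}\prod_{1\le i<j\le n}(x_j-x_i)(x_j^\theta-x_i^\theta)\prod_{j=1}^n w(x_j),\qquad w(x)=x^\alpha e^{-nV(x)},
\end{equation}
on $[0,\infty)^n$. Our standing assumption is that
\begin{equation}\label{eq:V}
V:[0,\infty)\to\R\ \text{ is H\"older continuous on bounded sets},\qquad \lim_{x\to\infty}\frac{V(x)}{\log x}=+\infty .
\end{equation}
The model was proposed by Muttalib \cite{Mut} for disordered conductors and developed by Borodin \cite{Bor}. The choice $V(x)=x$ gives the biorthogonal Laguerre ensemble, and $\theta=1$ gives the unitary ensembles. The particles form a determinantal process with kernel
$$
K_n(x,y)=w(x)\sum_{j=0}^{n-1}P_j(x)\widehat P_j(y^\theta),
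$$
where $P_j,\widehat P_j$ are polynomials of degree $j$ with $\int_0^\infty P_i(x)\widehat P_j(x^\theta)w(x)\ud x=\delta_{ij}$.

The macroscopic behavior is well understood \cite{ESS,CR,BLTW}. Put $k(x,y)=\log|x-y|+\log|x^\theta-y^\theta|$. The empirical measure converges to the unique minimizer $\mu$ of
$$
-\frac12\iint k(x,y)\ud\mu(x)\ud\mu(y)+\int V\ud\mu
$$
among probability measures on $[0,\infty)$. This equilibrium measure has compact support, and for some constant $\ell$,
\begin{equation}\label{eq:EL}
\cE(x):=V(x)+\ell-\int k(x,y)\ud\mu(y)\quad\text{satisfies}\quad \cE\ge0\ \text{on }[0,\infty),\quad \cE=0\ \text{on }\supp\mu .
\end{equation}
For $V(x)=x$, it is the image of the Fuss--Catalan law under $x\mapsto\theta x^{1/\theta}$ \cite{FL,FW}.

On the microscopic scale, the linear potential is exactly solvable. Borodin \cite{Bor} found its hard edge limit,
\begin{equation}\label{eq:Bor}
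K^{(\alpha,\theta)}(x,y)=\sum_{i,l\ge0}\frac{(-1)^{i+l}\,x^{\alpha+i}y^{\theta l}}{i!\,l!\,\Gamma(\frac{\alpha+1+i}{\theta})\Gamma(\alpha+1+\theta l)}\,\frac{\theta}{\alpha+1+i+\theta l}.
\end{equation}
Zhang \cite[Theorem 1.3]{Zha} obtained the sine and Airy limits for $V(x)=x$ and all $\theta>0$ from a double contour integral. The bulk limit for $\theta=2$ goes back to \cite{LSZ}.

Nonlinear potentials have been studied through Riemann--Hilbert problems, for real analytic $V$ in the one-cut regular class. The hard edge limit was proved for $\theta=1/2$ by Kuijlaars and Molag \cite{KM}, for $1/\theta\in\mathbb N$ by Molag \cite{Mol}, for $\theta\in\mathbb N$ by Wang and Zhang \cite{WZ}, and for real $\theta$ by Wang \cite{Wan}. Less is known away from the origin, because there is no Christoffel--Darboux formula in general. Molag notes, omitting the details, that his analysis also yields the sine and Airy kernels when $1/\theta\in\mathbb N$, and he asks whether analyticity can be relaxed. For real $\theta$ these two limits are stated as expected, but not proved, in \cite{Wan}. Claeys and Wang \cite{CW} proved them for the related ensemble with $e^x$ in place of $x^\theta$, when $V$ is analytic and strongly convex. For $\theta=1$ we refer to \cite{DKMVZ}, and to \cite{LL} for the bulk under weaker smoothness than is used here.

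Our purpose is to prove all three limits for every $\theta>0$, with no global hypothesis beyond \eqref{eq:V}.

\subsection{Statement of the main results}

We begin with the estimate on which the other results depend. Let
$$
\cN(x)=\#\{j:x_j\le x\}-n\mu([0,x]).
$$

\begin{thm}[Rigidity]\label{thm:rig}
There are constants $C,R$ such that, for $n\geq2$ and $C\log n\le t\le n$, the following event $\Omega_t$ has probability at least $1-e^{-t/2}$: all particles lie in $(0,R]$, and
\begin{equation}\label{eq:rig}
|\cN(x)|\le C(t+|\log x|)\log n\quad\text{for all }x>0,\qquad n\cE(x_j)\le C(t+|\log x_j|)\quad\text{for all }j.
\end{equation}
\end{thm}

An optimal rigidity bound for a Muttalib--Borodin ensemble with a fixed weight on a compact interval is due to Charlier \cite{Cha}.

To describe the local limits, we attach a set $S_p$ and a function $U_p$ to each of the following exponents $p$:
$$
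\begin{array}{lll}
p\in\{1,3,5,\dots\}: & S_p=\R, & U_p(z)=U_p(\bar z)=\frac1p\Im z^p\quad(\Im z\ge0),\\[3pt]
p\in\{\frac32,\frac72,\frac{11}2,\dots\}: & S_p=(-\infty,0], & U_p(z)=-\frac1p\Re z^p\quad(|\arg z|\le\pi).
\end{array}
$$
The function $U_p$ is continuous, subharmonic and homogeneous of degree $p$. It vanishes on $S_p$ and is nonpositive on $\R$. Its Riesz measure $\frac1{2\pi}\Delta U_p$ is $\sigma_p=\pi^{-1}|s|^{p-1}1_{S_p}(s)\ud s$. Let $\cH_p$ be the space of entire functions $F$ with
$$
\int_\R|F|^2<\infty,\qquad \log|F(z)|\le U_p(z)+O(\log(2+|z|)).
$$
With the $L^2(\R)$ norm this is a reproducing kernel Hilbert space (see the Appendix). We denote its kernel by $\K_p$.

We say that $x_0>0$ is a \emph{point of order $p$} if there are $c,\gamma>0$, a sign $\tau=\pm1$ and a polynomial $V_0$ such that $\mu$ has a density $\psi$ near $x_0$ and, as $s\to0$,
\begin{equation}\label{eq:order}
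\psi(x_0+\tau s)=\frac c\pi|s|^{p-1}1_{S_p}(s)+O(|s|^{p-1+\gamma}),\qquad V(x_0+s)=V_0(s)+O(|s|^{p+\gamma}).
\end{equation}
Finally, set
$$
h(x,y)=\log\frac{x^\theta-y^\theta}{x-y},\qquad H(x)=\int h(x,y)\ud\mu(y),\qquad G=\frac{V+H}2 .
$$
The function $H$ is real analytic on $(0,\infty)$. The function $G$ enters only through a conjugation of the kernel, of the same form as in \cite{CW}, which does not affect the correlation functions.

\begin{thm}[Universality away from the origin]\label{thm:main}
Let $x_0>0$ be a point of order $p$. Put $r=(cn)^{-1/p}$, $x=x_0+\tau r\xi$ and $y=x_0+\tau r\eta$. Then
$$
\lim_{n\to\infty} r\,e^{n(G(x)-G(y))}K_n(x,y)=\K_p(\xi,\eta),
$$
uniformly for $\xi,\eta$ in compact subsets of $\R$.
\end{thm}

The two generic orders give the classical kernels.

\begin{cor}[Bulk and soft edge universality]\label{cor:main}
We have
$$
\K_1(\xi,\eta)=\frac{\sin(\xi-\eta)}{\pi(\xi-\eta)},\qquad
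\K_{3/2}(\xi,\eta)=\frac{\Ai(\xi)\Ai'(\eta)-\Ai'(\xi)\Ai(\eta)}{\xi-\eta}.
$$
Moreover, if $x_0=\max\supp\mu$ is a point of order $p$ and $\cE>0$ on $(x_0,\infty)$, then
\begin{equation}\label{eq:TW}
\lim_{n\to\infty}\PP\Big(\max_jx_j\le x_0+rs\Big)=\det(I-\K_p)_{L^2(s,\infty)},\qquad s\in\R .
\end{equation}
For $p=3/2$ this is the Tracy--Widom distribution.
\end{cor}

For $V(x)=x$ we recover the limits of \cite[Theorem 1.3]{Zha}, after the substitution $x\mapsto\theta x^{1/\theta}$. We show in Section \ref{sec:an} that if $V$ is real analytic on $(0,\infty)$, then Theorem \ref{thm:main} applies at \emph{every} point of $\supp\mu\setminus\{0\}$. Since $\K_p$ does not involve $\theta$, the limits at singular points are those of the unitary ensembles. For $p=3$ and $p=7/2$, the latter have been expressed through Painlev\'e transcendents \cite{BI,CK,CV}.

At the origin the limit does depend on $\theta$. Write
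$$
\beta=\frac{\theta}{1+\theta},\qquad c_\theta=\frac{1+\theta}{\pi\theta^{\beta}}\sin\frac{\pi}{1+\theta}.
$$

\begin{thm}[Hard edge universality]\label{thm:hard}
Suppose that, for some $c,\gamma>0$,
\begin{equation}\label{eq:hardhyp}
\mu([0,x])=c\,c_\theta x^\beta+O(x^{\beta+\gamma}),\qquad V(x)=V(0)+O(x^{\beta+\gamma}),\qquad x\to0 .
\end{equation}
Put $r=(cn)^{-1/\beta}$. Then $rK_n(rx,ry)\to K^{(\alpha,\theta)}(x,y)$, uniformly for $x,y$ in compact subsets of $(0,\infty)$.
\end{thm}

\begin{remark}
We do not treat the degenerate hard edge, $c=0$ in \eqref{eq:hardhyp}; see \cite{WX} for such a transition with $\theta\in\mathbb N$. Nor do we describe the kernel at zeros of $\cE$ outside $\supp\mu$. Either may be present without affecting Theorems \ref{thm:rig} and \ref{thm:main}.
\end{remark}

\subsection{Organization of the rest of the paper}

Section \ref{sec:proofs} contains the proofs. In logarithmic coordinates the interaction $k$ has an explicit inverse, which obeys a maximum principle (Section \ref{sec:max}). We apply it to approximate variational conditions satisfied by the random configuration, and obtain Theorem \ref{thm:rig}. This step is related to Blatt's discrepancy theorem \cite{Bla} and to Ameur's use of one-particle conditional laws for planar Coulomb gases \cite{Ame}.

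For Theorem \ref{thm:main} we condition on the particles outside a window that holds a power of $\log n$ particles. Such conditioning was used for $\beta$-ensembles in \cite{BEY}; see also \cite{KMD,MS}. Inside the window we find an orthogonal polynomial ensemble, up to a factor $1+o(1)$. We identify its limit with normal families of entire functions, in the spirit of Lubinsky \cite{Lub}. For Theorem \ref{thm:hard} we compare with the Laguerre case by stochastic monotonicity. The recent characterizations of the sine process in \cite{BH,Ass} are not used.

Section \ref{sec:an} verifies the local hypotheses for analytic potentials. The Appendix proves two facts about $\cH_p$.

\section{Proofs of the main results}\label{sec:proofs}

Throughout, $n$ is large, and $C$ denotes constants that may change from line to line. They do not depend on $n$, $t$ or the configuration.

\subsection{A maximum principle}\label{sec:max}

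The conditions \eqref{eq:EL} are usually stated up to exceptional sets, which can be removed as follows. Lower semicontinuity gives $\cE\le0$ on all of $\supp\mu$. Fatou's lemma gives $\cE(x)\ge\limsup_{\delta\downarrow0}\delta^{-1}\int_x^{x+\delta}\cE\ge0$ for every $x\ge0$. The two logarithmic potentials in \eqref{eq:EL} are upper semicontinuous and their sum is continuous on $\supp\mu$, so each is continuous there. By the continuity principle \cite[Section II.3]{ST} they are continuous everywhere. In particular $\cE$ is continuous on $[0,\infty)$ and $\int|\log y|\ud\mu(y)<\infty$.

In this subsection and the next we use the variable $u=\log x$, and regard $\mu$ as a measure on $\R$. Put $W(u)=V(e^u)$ and $\tilde k(u,v)=k(e^u,e^v)$. With $\kappa(u)=\log|4\sinh\frac u2\sinh\frac{\theta u}2|$, we have
\begin{equation}\label{eq:k}
\begin{aligned}
\tilde k(u,v)&=\kappa(u-v)+\tfrac{1+\theta}2(u+v)\\
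&=(1+\theta)\max(u,v)+\log(1-e^{-|u-v|})+\log(1-e^{-\theta|u-v|}).
\end{aligned}
\end{equation}
For a finite signed measure $\sigma$ with finite first moment, let $\Pi_\sigma(u)=\int\tilde k(u,v)\ud\sigma(v)$. The function $\Pi_\mu$ is continuous, bounded as $u\to-\infty$, and equal to $(1+\theta)u+O(1)$ as $u\to+\infty$. Define
\begin{equation}\label{eq:g}
g(u)=\frac1{\pi^2}\sum_{j\ge1}\frac{\sin^2(\pi\beta j)}{j}e^{-j\beta|u|}
=\frac1{4\pi^2}\log\Big(1+\frac{\sin^2\pi\beta}{\sinh^2(\beta u/2)}\Big).
\end{equation}
This function is even, has a logarithmic singularity at $0$, decays exponentially, and satisfies $g''>0$ on $(0,\infty)$. Also
\begin{equation}\label{eq:gdiff}
\int_\R|g(v+\delta)-g(v)|(1+|v|)\ud v\le C\delta\log(1/\delta),\qquad 0<\delta\le\tfrac12 .
\end{equation}

\begin{prop}\label{prop:max}
Let $F$ be the sum of $\Pi_\sigma$ and an affine function. Assume that $F$ is continuous and grows at most linearly.
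\begin{enumerate}
\item[(a)] We have $(g*F)''=\sigma$ in the sense of distributions.
\item[(b)] If $F(u)\to-\infty$ as $|u|\to\infty$, then $F$ attains its maximum on the support of the negative part $\sigma^-$.
\end{enumerate}
\end{prop}

\begin{proof}
From $\log|2\sinh\frac{au}2|=\frac{a|u|}2-\sum_{j\ge1}j^{-1}e^{-ja|u|}$, the Fourier transform of $\kappa''$ is
$$
\pi\xi\Big(\coth\pi\xi+\coth\frac{\pi\xi}\theta\Big)=\frac{\pi\xi\sinh(\pi\xi/\beta)}{\sinh(\pi\xi)\sinh(\pi\xi/\theta)} .
$$
With $y=\xi/\beta$, the Fourier transform of $g$ is
$$
\frac1{\pi^2\beta}\sum_{j\ge1}\frac{1-\cos2\pi\beta j}{j^2+y^2}=\frac{\sinh(\pi\beta y)\sinh(\pi(1-\beta)y)}{\pi\beta y\sinh\pi y}.
$$
These are reciprocal. Since $F''=\kappa''*\sigma$, part (a) follows.

For (b), let $\phi_\delta$ be a smooth probability density supported in $[-\delta,\delta]$, and let $u$ be a maximum point of $F_\delta=F*\phi_\delta$. By (a) and two integrations by parts,
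$$
(\sigma*\phi_\delta)(u)=(g*F_\delta'')(u)=\int_0^\infty g''(v)\big(F_\delta(u+v)+F_\delta(u-v)-2F_\delta(u)\big)\ud v<0 .
$$
Hence $u$ is within $\delta$ of $\supp\sigma^-$. As $\delta\to0$, these points stay bounded and accumulate at a maximum point of $F$.
\end{proof}

\begin{prop}\label{prop:hol}
There is $\gamma_1>0$ such that $\mu(I)\le C|I|^{\gamma_1}$ for all intervals $I\subset\R$.
\end{prop}

\begin{proof}
We use the translation argument familiar from obstacle problems. By \eqref{eq:V}, $W$ is uniformly H\"older continuous, with some exponent $\gamma_0\le1$, on a left half-line containing a $1$-neighborhood of $\supp\mu$. For $|\delta|\le1$ and $\lambda>0$, apply Proposition \ref{prop:max}(b) to
$$
F(u)=\Pi_\mu(u+\delta)-\Pi_\mu(u)+\lambda(u-\Pi_\mu(u)).
$$
Its maximum is attained on $\supp\mu$, where \eqref{eq:EL} gives $F\le C|\delta|^{\gamma_0}+C\lambda$. Letting $\lambda\to0$ and using both signs of $\delta$, we get $|\Pi_\mu(u+\delta)-\Pi_\mu(u)|\le C|\delta|^{\gamma_0}$ for all $u$.

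By Proposition \ref{prop:max}(a), $\int(\delta-|u-v|)_+\ud\mu(v)$ is the second difference of $g*\Pi_\mu$ at $u$ with step $\delta$. This is the convolution of a first difference of $g$ with a first difference of $\Pi_\mu$. By \eqref{eq:gdiff} it is $O(\delta^{1+\gamma_0}\log(1/\delta))$, so we may take $\gamma_1=\gamma_0/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rig}}\label{sec:rig}

For later use we prove the theorem for a slightly larger family. Consider $n'\in\{n-1,n\}$ particles $u_j=\log x_j$ with an integrable density proportional to
\begin{equation}\label{eq:family}
\exp\Big(\sum_{i<j}\tilde k(u_i,u_j)-\sum_j\big(nW(u_j)-\omega(u_j)\big)\Big),
\end{equation}
where $\omega(0)=0$ and $\omega$ has Lipschitz constant at most $A$. The constants will depend on $\omega$ only through $A$. The ensemble \eqref{eq:MB} has $n'=n$ and $\omega(u)=(\alpha+1)u$. Given the other particles, $u_i$ has density proportional to $e^{\Phi_i}$, where
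$$
\Phi_i(u)=\sum_{j\ne i}\tilde k(u,u_j)-nW(u)+\omega(u).
$$

\paragraph{Step 1: three likely events.}
By \eqref{eq:k}, $\tilde k(u,v)\le(1+\theta)(u_++v_+)$ and $\int_0^1\tilde k(u,v)\ud u\ge(1+\theta)v_+-C$. Jensen's inequality gives $\log\int e^{\Phi_i}\ge\int_0^1\Phi_i$. Thus the conditional density of $u_i$ is at most $\exp(-nW(u)+Cn(1+u))$ for $u\ge0$. Since $W(u)/u\to\infty$, there is $b=\log R>0$, which we take beyond $\supp\mu$, such that
\begin{equation}\label{eq:E1}
\max_ju_j\le b
\end{equation}
fails with probability at most $e^{-n}$.

Let $\gamma_0$ be a H\"older exponent of $W$ on $(-\infty,b+2]$. Fix $\delta=n^{-C_1}$, with $C_1$ so large that $n^2(n\delta)^{\gamma_0}\le1$ and $n\mu(I)\le1$ whenever $|I|\le2\delta$. On ordered configurations satisfying \eqref{eq:E1}, consider the translation $u_j\mapsto u_j-(n'-j)\delta$. It widens every gap, so no factor $e^{\kappa(u_j-u_i)}$ decreases. A gap $d<e^{-t}$ has its factor multiplied by at least $(\delta/d)^2$. The remaining terms in the exponent of \eqref{eq:family} change by $O(1)$. Therefore the probability that \eqref{eq:E1} holds while
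\begin{equation}\label{eq:E2}
\min_{i\ne j}|u_i-u_j|\ge e^{-t}
\end{equation}
fails is at most $C\delta^{-2}e^{-2t}\le e^{-t}$.

Finally, any probability density gives mass at most $2e^{-t}$ to the set where it is smaller than $e^{-t-|u|}$. So, except with probability $2ne^{-t}$,
\begin{equation}\label{eq:E3}
\Phi_i(u_i)\ge\log\int_\R e^{\Phi_i}-t-|u_i|\qquad\text{for all }i.
\end{equation}
The three events hold together with probability at least $1-e^{-t/2}$. We assume them from now on.

\paragraph{Step 2: approximate variational conditions.}
Put $\varepsilon=e^{-2t}$. Let $\nu$ be the measure obtained by spreading each particle uniformly over $[u_j-\varepsilon,u_j+\varepsilon]$. Set
$$
\Psi=\Pi_\nu-nW,\qquad M=\sup_{u\le b+1}(\Psi(u)-A|u|).
$$
The contribution of $u_j$ to $\Pi_\nu(u)$ equals the average of $\tilde k(\cdot,u_j)$ over $[u-\varepsilon,u+\varepsilon]$. For $u\le b+1$ it lies between $-C(t+|u|)$ and $C$, by \eqref{eq:k}. Jensen's inequality on $[u-\varepsilon,u+\varepsilon]$ therefore gives $\log\int e^{\Phi_i}\ge\Psi(u)-A|u|-Ct$ for all $u\le b+1$. That is,
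$$
\log\int e^{\Phi_i}\ge M-Ct .
$$
Now let $|u-u_i|\le\varepsilon$. By \eqref{eq:E2}, the contribution of each $u_j$, $j\ne i$, differs from $\tilde k(u_i,u_j)$ by at most $C\varepsilon e^t$. Also $n|W(u)-W(u_i)|\le1$. Hence $\Psi(u)\ge\Phi_i(u_i)-C(t+|u|)$, and \eqref{eq:E3} yields
\begin{equation}\label{eq:Psi}
\Psi(u)\ge M-C(t+|u|)\quad\text{on }\supp\nu .
\end{equation}
Define
$$
f(u)=\Pi_\nu(u)-n\Pi_\mu(u)+n\ell-M=\Psi(u)-M+n\cE(e^u).
$$
By \eqref{eq:EL}, the definition of $M$, and \eqref{eq:Psi},
$$
f\le A|u|\quad\text{on }\supp\mu,\qquad f\ge-C(t+|u|)\quad\text{on }\supp\nu .
$$

\paragraph{Step 3: the maximum principle.}
The function $f$ is continuous, bounded as $u\to-\infty$, and equal to $(n'-n)(1+\theta)u+O(1)$ as $u\to+\infty$. For a large constant $a$, consider
$$
F_1=f+au-a\Pi_\mu,\qquad F_2=-f+au-(a+1)\Pi_\mu .
$$
Both tend to $-\infty$ at both ends of $\R$. The associated measures are $\nu-(n+a)\mu$ and $(n-a-1)\mu-\nu$. We have $F_1\le C$ on $\supp\mu$ and $F_2\le Ct$ on $\supp\nu$. By Proposition \ref{prop:max}(b) these bounds hold on all of $\R$, so
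\begin{equation}\label{eq:f}
|f(u)|\le C(t+|u|),\qquad u\in\R .
\end{equation}
Together with \eqref{eq:Psi}, this gives the second estimate in \eqref{eq:rig}.

By Proposition \ref{prop:max}(a), $(g*f)'(u)=(\nu-n\mu)((-\infty,u])$. There is no constant of integration, because $g*f$ is bounded as $u\to-\infty$. By \eqref{eq:gdiff} and \eqref{eq:f},
$$
\Big|\frac1\delta\int_u^{u+\delta}(\nu-n\mu)((-\infty,v])\ud v\Big|=\frac{|(g*f)(u+\delta)-(g*f)(u)|}\delta\le C(t+|u|)\log n .
$$
Distribution functions are monotone, $\varepsilon\le\delta$, and $n\mu(I)\le1$ for $|I|\le2\delta$. The first estimate in \eqref{eq:rig} follows. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

We take $\tau=1$, since the other sign only reverses the local coordinate. We may assume $\gamma<1/2$. Write $U=U_p$, and set
$$
\Lambda=(\log n)^4,\qquad L=(\log n)^{20},\qquad J=[x_0-rL,\,x_0+rL].
$$
Since $r$ is a negative power of $n$, any positive power of $r$ times any power of $\log n$ tends to zero.

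\paragraph{Step 1: expansion of the potential.}
Let $\cU(z)=\int\log|z-y|\ud\mu(y)$ and $Q=(V+\ell-H)/2$, so that $\cE=2(Q-\cU)$. We claim that there is a real polynomial $T$ such that
\begin{equation}\label{eq:exp}
\begin{aligned}
\cU(x_0+z)&=\Re T(x_0+z)+cU(z)+O(|z|^{p+\gamma}),&&z\in\mathbb C,\ z\to0,\\
Q(x_0+s)&=T(x_0+s)+O(|s|^{p+\gamma}),&&s\in\R,\ s\to0 .
\end{aligned}
\end{equation}
Let $\psi_1(s)=O(|s|^{p-1+\gamma})$ be the error term for the density in \eqref{eq:order}, cut off to a small interval about $0$. The function
$$
\cU(x_0+z)-cU(z)-\int\log|1-z/s|\,\psi_1(s)\ud s
$$
is harmonic near $0$ and invariant under conjugation. It is thus the real part of a real power series. Put $d=\lfloor p\rfloor$. The integrals $\int s^{-j}\psi_1(s)\ud s$ converge for $j\le d$. Since $d<p+\gamma<d+1$, scaling gives
$$
\int_\R\Big|\log|1-z/s|+\Re\sum_{j=1}^d\frac{(z/s)^j}{j}\Big|\,|s|^{p-1+\gamma}\ud s\le C|z|^{p+\gamma}.
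$$
This proves the first line of \eqref{eq:exp}, with $\deg T\le d$. By \eqref{eq:order}, the second line holds with some polynomial of degree at most $d$. The two polynomials agree, because $\cU(x_0+s)=Q(x_0+s)$ and $U(s)=0$ for small $s\in S_p$.

\paragraph{Step 2: conditioning.}
For a finite configuration $X$, let $\Theta(X)$ be the expression \eqref{eq:MB} without the factor $1/Z_n$, formed with the points of $X$ and the same weight $w$. Andr\'eief's identity gives
\begin{equation}\label{eq:Heine}
K_n(x,y)=\frac n{Z_n}w(x)\int_{[0,\infty)^{n-1}}\prod_{a\in X}(x-a)(y^\theta-a^\theta)\,\Theta(X)\ud X .
\end{equation}
Put
$$
\rho_X(x)=\Theta(X\cup\{x\})^{1/2}\prod_{a\in X}\operatorname{sgn}(x-a),\qquad 2d_X(x)=\alpha\log x+nH(x)-\sum_{a\in X}h(x,a).
$$
Then
$$
e^{n(G(x)-G(y))}w(x)\prod_{a\in X}(x-a)(y^\theta-a^\theta)\,\Theta(X)=\rho_X(x)\rho_X(y)e^{d_X(x)-d_X(y)}.
$$
Let $Y$ be the set of particles outside $J$, and let $N=n-|Y|$. Sort the integral \eqref{eq:Heine} by the number of points in $J$, using $n\binom{n-1}{N-1}=N\binom nN$. For $x,y\in J$ we obtain
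\begin{equation}\label{eq:cond}
e^{n(G(x)-G(y))}K_n(x,y)=\E K_Y(x,y),
\end{equation}
where $K_Y=0$ if $N=0$, and otherwise
$$
K_Y(x,y)=\frac{N\int_{J^{N-1}}\rho_{Y\cup s}(x)\rho_{Y\cup s}(y)e^{d_{Y\cup s}(x)-d_{Y\cup s}(y)}\ud s}{\int_{J^N}\Theta(Y\cup s)\ud s}.
$$
Define
$$
D=1+N+\sup_{x\in J}\Big|\sum_{a\in Y}\partial_xh(x,a)-nH'(x)\Big|.
$$
We have $x\partial_xh(x,y)=\chi(\log(y/x))$, where $\chi(v)=\theta/(1-e^{\theta v})-1/(1-e^v)$ is smooth and bounded, and $\chi'$ decays exponentially. Hence $|d_{Y\cup s}'|\le CD$ on $J$, and $D\le Cn$. An integration by parts against $\cN$ shows that
\begin{equation}\label{eq:D}
D\le C(L^p+t\log n)\qquad\text{on }\Omega_t .
\end{equation}
By Theorem \ref{thm:rig}, $\E e^{CrD}$ is therefore bounded for each fixed $C$.

Call $Y$ \emph{good} if $\PP(\Omega_t\mid Y)>0$ for $t=(\log n)^2$. The other $Y$ have total probability at most $e^{-(\log n)^2/2}$. To bound their contribution we use Nikolskii's inequality
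\begin{equation}\label{eq:Nik}
\max_I|q|^2\le(n+1)^2|I|^{-1}\int_I|q|^2,\qquad \deg q\le n .
\end{equation}
On $J$, the function $\rho_X^2$ is the square of a polynomial times a positive factor whose logarithm varies by $O(1)$ on intervals of length $n^{-C}$. So $K_Y(x,x)\le n^C$. By the Cauchy--Schwarz inequality, $|K_Y(x,y)|\le n^Ce^{CrD}$ when $|x-y|\le Cr$. A second use of Cauchy--Schwarz shows that the $Y$ which are not good contribute $o(1)$ to \eqref{eq:cond}.

\paragraph{Step 3: reduction to a reproducing kernel.}
From now on $Y$ is good, and all estimates are uniform in $Y$. By \eqref{eq:order}, the measure $n\mu$ on $J$, written in the variable $(x-x_0)/r$, differs from $\sigma_p$ by $o(1)$ in total variation. Thus \eqref{eq:rig} and \eqref{eq:D} give
\begin{equation}\label{eq:N}
N=\sigma_p([-L,L])+O((\log n)^3),\qquad D\le CL^p .
\end{equation}
Let $P(x)=e^{-nT(x)}\prod_{a\in Y}(x-a)$. For $s\in J^N$, up to a constant depending on $Y$, the quantity $\Theta(Y\cup s)$ equals $\prod_{i<j}(s_j-s_i)^2\prod_iP(s_i)^2$ times the exponential of
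$$
\sum_{i<j}h(s_i,s_j)+\sum_i\Big(\alpha\log s_i+\sum_{a\in Y}h(s_i,a)-nH(s_i)-2n(Q-T)(s_i)\Big).
$$
By \eqref{eq:exp} and \eqref{eq:N}, the oscillation of this expression over $J^N$ is $O(NDrL+Nn(rL)^{p+\gamma})=o(1)$. Likewise $d_{Y\cup s}(x)-d_{Y\cup s}(y)=o(1)$ on $J$.

Let $E_Y$ be the space of entire functions $z\mapsto q(z)P(x_0+rz)$, $\deg q<N$, with the norm of $L^2[-L,L]$. Its reproducing kernel $\mathcal K_Y$ is given by the analogue of \eqref{eq:Heine} with $\theta=1$. Comparing the integrands and applying Cauchy--Schwarz, we get
\begin{equation}\label{eq:red}
rK_Y(x_0+r\xi,x_0+r\eta)=\mathcal K_Y(\xi,\eta)+o(1)\big(\mathcal K_Y(\xi,\xi)\mathcal K_Y(\eta,\eta)\big)^{1/2},\qquad|\xi|,|\eta|\le L .
\end{equation}
It remains to prove that $\mathcal K_Y\to\K_p$.

\paragraph{Step 4: a reference function.}
Choose $a_1<\dots<a_N$ in $S_p\cap(-L,L)$ with $\sigma_p([-L,a_j])=\frac{j-1/2}N\sigma_p([-L,L])$. By \eqref{eq:N}, these points are at distance at least $L^{-p}$ from each other and from the endpoints of $S_p\cap[-L,L]$. Put
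$$
B(z)=P(x_0+rz)\prod_{j=1}^Nr(z-a_j).
$$
We claim that, for $|z|\le2L$,
\begin{equation}\label{eq:B}
\log|B(z)|\le U(z)+C\Lambda,\qquad \log|B(z)|\ge U(z)-C\Lambda\quad\text{if }\operatorname{dist}(z,B^{-1}(0))\ge n^{-3}.
\end{equation}
Let $\cN_0$ be the function $\cN$ for the $n$-point configuration $Y\cup\{x_0+ra_j\}$. Since $Y$ is good and \eqref{eq:N} holds, $\cN_0$ vanishes beyond $R$ and satisfies \eqref{eq:rig} with $t=(\log n)^2$. For $\zeta=x_0+rz$ and $|\Im z|\ge n^{-5}$, integration by parts gives
$$
\log|B(z)|+n\Re T(\zeta)-n\cU(\zeta)=\int_0^R\cN_0(y)\Re\frac1{\zeta-y}\ud y=O(\Lambda).
$$
As $ncr^p=1$, \eqref{eq:exp} turns this into $\log|B|=U+O(\Lambda)$. For the remaining $z$, move a distance $n^{-5}$ away from the real axis. This changes $U$ and $n\Re T$ by $o(1)$, and it increases the distance to every zero of $B$. If $z$ is at distance at least $n^{-3}$ from the zeros, it changes $\log|B|$ by $o(1)$. This proves \eqref{eq:B}.

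\paragraph{Step 5: an upper bound on $E_Y$.}
Let $f\in E_Y$ have norm at most $1$. By Lagrange interpolation,
$$
f(z)=\sum_{j=1}^N\frac{f(a_j)}{B'(a_j)}\,\frac{B(z)}{z-a_j}.
$$
On $[a_j,a_j+n^{-3}]$, the logarithmic derivatives of $P(x_0+rz)$ and $B(z)/(z-a_j)$ are $O(n^2)$. Hence $|f(a_j)|\le n^C$ by \eqref{eq:Nik}, and $|B'(a_j)|\ge e^{-C\Lambda}$ by \eqref{eq:B} at $z=a_j+n^{-3}$. Moreover $|B(z)/(z-a_j)|\le e^{U(z)+C\Lambda}$ for $|z|\le L$; when $|z-a_j|<1/n$ this follows from the maximum modulus principle. So $\log|f|\le U+C\Lambda$ for $|z|\le L$. Lemma \ref{lem:A1} improves this to
\begin{equation}\label{eq:upper}
|f(z)|\le C(1+|z|)^p\exp\big(U(z)+C\Lambda L^{-1/2}(1+|z|)^{1/2}\big),\qquad|z|\le L/2 .
\end{equation}
Note that $\Lambda L^{-1/2}\to0$.

\paragraph{Step 6: approximation by $E_Y$.}
Let $F$ be an entire function such that, for some $c'>0$,
\begin{equation}\label{eq:fast}
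|F(z)|\le Ce^{U(z)-c'|z|^{1/4}} .
\end{equation}
Choose $\varrho\in[L/3,L/2]$ so that the circle $|z|=\varrho$ is at distance at least $n^{-3}$ from the zeros of $B$. Define
$$
f(z)=\sum_{|a_j|<\varrho}\frac{F(a_j)}{B'(a_j)}\,\frac{B(z)}{z-a_j}\in E_Y .
$$
For $|z|\ne\varrho$ the residue theorem gives
$$
f(z)-1_{\{|z|<\varrho\}}F(z)=-\frac{B(z)}{2\pi i}\oint_{|\zeta|=\varrho}\frac{F(\zeta)}{B(\zeta)}\frac{\mathrm d\zeta}{\zeta-z}.
$$
For $z\in[-L,L]$ we have $U(z)\le0$. By \eqref{eq:B} and \eqref{eq:fast}, the right side is then at most
$$
C\exp\big(C\Lambda-c'(L/3)^{1/4}\big)\log\Big(2+\frac L{\big||z|-\varrho\big|}\Big).
$$
Since $L^{1/4}=\Lambda\log n$, we conclude that $1_{[-L,L]}f\to F$ in $L^2(\R)$ and locally uniformly on $\R$.

\paragraph{Step 7: conclusion.}
Take any sequence of good $Y$ with $n\to\infty$, and real numbers $\eta_n\to\eta$. Let $\varphi_n=\mathcal K_Y(\cdot,\eta_n)$. By \eqref{eq:upper}, $\|\varphi_n\|^2=\varphi_n(\eta_n)\le C\|\varphi_n\|$, so the norms are bounded. By \eqref{eq:upper} and Montel's theorem, every subsequence has a further subsequence that converges locally uniformly to some $\varphi\in\cH_p$. Along it, $1_{[-L,L]}\varphi_n\to\varphi$ weakly in $L^2(\R)$. If $F$ satisfies \eqref{eq:fast} and $f_n$ are its approximants from Step 6, then
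$$
F(\eta)=\lim f_n(\eta_n)=\lim\langle f_n,\varphi_n\rangle=\langle F,\varphi\rangle .
$$
These $F$ are dense in $\cH_p$ by Lemma \ref{lem:A2}, so $\varphi=\K_p(\cdot,\eta)$. Thus $\mathcal K_Y\to\K_p$ locally uniformly on $\R^2$, uniformly over good $Y$. With \eqref{eq:cond} and \eqref{eq:red}, the theorem is proved. \qed

\subsection{Proof of Corollary \ref{cor:main}}

Since $U_1(z)=|\Im z|$, the space $\cH_1$ is the Paley--Wiener space, and $\K_1$ is as stated. To identify $\K_{3/2}$, apply Theorem \ref{thm:main} with $\theta=1$, $\alpha=0$ and $V(x)=x$. Then $\psi(x)=\frac1{2\pi}\sqrt{(4-x)/x}$, so $x_0=4$ has order $3/2$ with $c=1/4$. Here $r=2^{4/3}n^{-2/3}$, and the conjugation by $G(x)=x/2$ symmetrizes the kernel. The classical soft edge limit of the Laguerre unitary ensemble \cite{For} shows that $\K_{3/2}$ is the Airy kernel.

We turn to \eqref{eq:TW}. Here necessarily $\tau=1$ and $S_p=(-\infty,0]$. By Theorem \ref{thm:main} and Hadamard's inequality, the probability that $x_0+r(s,s')$ is empty tends to $\det(I-\K_p)_{L^2(s,s')}$. By \eqref{eq:eval} below, $\K_p$ is trace class on $(s,\infty)$. It is therefore enough to show that particles beyond $x_0+rs'$ are unlikely when $s'$ is large.

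For good $Y$, \eqref{eq:red} and \eqref{eq:upper} bound the conditional expected number of particles in $x_0+r(s',L/2)$ by
$$
C\int_{s'}^\infty(1+\xi)^{2p}\exp\big(-2\xi^p/p+C(1+\xi)^{1/2}\big)\ud\xi ,
$$
which tends to $0$ as $s'\to\infty$. Next, \eqref{eq:exp} gives $\cE(x_0+v)\sim2cv^p/p$ as $v\downarrow0$. Since $\cE$ is continuous and positive on $(x_0,R]$, we have $n\cE\ge L^p/C$ on $[x_0+rL/2,R]$. By \eqref{eq:rig} with $t=(\log n)^2$, no particle lies beyond $x_0+rL/2$ on $\Omega_t$. \qed

\subsection{Proof of Theorem \ref{thm:hard}}

We may assume $V(0)=0$, since adding a constant to $V$ does not change $K_n$.

\paragraph{Step 1: positive observables.}
Let $\E'$ refer to the ensemble of $n-1$ particles with weight $x^{1+\theta}w(x)$. Write its particles as $rs_1<\dots<rs_{n-1}$. Define
$$
\begin{aligned}
A_n(z_1,z_2)&=\E'\prod_j(1+z_1/s_j)(1+z_2/s_j^\theta),\\
I_n&=\E'\int_0^{s_1}s^\alpha e^{-nV(rs)}\prod_j(1-s/s_j)(1-s^\theta/s_j^\theta)\ud s .
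\end{aligned}
$$
In \eqref{eq:Heine}, compute $Z_n$ by singling out the smallest particle. This gives
\begin{equation}\label{eq:AI}
rK_n(rx,ry)=x^\alpha e^{-nV(rx)}\frac{A_n(-x,-y^\theta)}{I_n}.
\end{equation}

\paragraph{Step 2: the Laguerre case.}
For $V(x)=x$, the explicit Fuss--Catalan density \cite{FL,Zha} shows that \eqref{eq:hardhyp} holds with $c=1$. Put $\alpha_i=(\alpha+1+i)/\theta$. Evaluating the double integral of \cite[Theorem 1.1]{Zha} by residues gives
$$
rK_n(rx,ry)=x^\alpha\sum_{i\ge0}\sum_{l=0}^{n-1}\frac{(-x)^i(-y^\theta)^l}{i!\,l!\,\Gamma(\alpha+1+\theta l)(\alpha_i+l)}\cdot\frac{\Gamma(n+\alpha_i)}{\Gamma(\alpha_i)\Gamma(n-l)\,n^{\alpha_i+l}} .
$$
The last fraction tends to $1/\Gamma(\alpha_i)$, and is at most $(1+\alpha_i)^{\alpha_i}/\Gamma(\alpha_i)\le C^{i+1}$. So in this case $A_n/I_n$ converges locally uniformly on $\mathbb C^2$ to the entire function $\mathcal A$ defined by $x^\alpha\mathcal A(-x,-y^\theta)=K^{(\alpha,\theta)}(x,y)$.

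We shall prove that $A_n/I_n\to\mathcal A$ on $(0,\infty)^2$ for general $V$. This suffices. Indeed, $A_n$ has nonnegative Taylor coefficients, so Vitali's theorem extends the convergence to $\mathbb C^2$, and then \eqref{eq:AI} gives the result.

\paragraph{Step 3: localization.}
Fix $z_1,z_2>0$. Let $m=\lfloor(\log n)^4\rfloor$ and $M=m^{C_2}$, where $C_2$ is a large integer. Put $\lambda=1+(\log n)^{-1/2}$ and $y_j^*=(j/c_\theta)^{1/\beta}$. Call $(s_j)_{j>m}$ \emph{regular} if
$$
\lambda^{-1}y_j^*\le s_j\le\lambda y_j^*\quad(m<j\le M),\qquad s_j\ge j^{1/\beta}/C\quad(j>M).
$$
By \eqref{eq:hardhyp}, $n\mu([0,rs])=c_\theta s^\beta+o(1)$ for $s\le2y_M^*$, and $n\mu([0,rs])\le Cs^\beta$ for all $s$. On $\Omega_t$ with $t=(\log n)^2$, we have $\cN=O((\log n)^3)$ on $[r,R]$. Hence, in every ensemble \eqref{eq:family}, regularity holds with probability $1-o(1)$. This remains true if the smallest particle is deleted.

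It follows that restricting to regular configurations changes $A_n$ and $I_n$ by factors $1+o(1)$. For $A_n$, the relative error is the probability of irregularity for $n-1$ particles with weight $(x+rz_1)(x^\theta+r^\theta z_2)w(x)$. This ensemble has the form \eqref{eq:family}, with Lipschitz constant at most $\alpha+2+\theta$. For $I_n$, the relative error is the probability of irregularity for \eqref{eq:MB} with its smallest particle deleted.

For $y=(y_{m+1},\dots,y_M)$ increasing, let $\PP_y$ be the law on $0<s_1<\dots<s_m<y_{m+1}$ with density proportional to
$$
\prod_{i<j\le m}(s_j-s_i)(s_j^\theta-s_i^\theta)\prod_{i\le m}\Big(s_i^{\alpha+1+\theta}\prod_{m<j\le M}(y_j-s_i)(y_j^\theta-s_i^\theta)\Big).
$$
For a regular configuration and $s\le s_{m+1}$,
$$
n|V(rs)|+\sum_{j>M}\Big(\frac s{s_j}+\frac{s^\theta}{s_j^\theta}\Big)\le o(1/m)+Cm^{1/\beta}M^{-1/\theta}+Cm^{1+\theta}M^{-\theta}=o(1/m),
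$$
once $C_2$ is large. Thus the conditional density of $s_1,\dots,s_m$ is $1+o(1)$ times that of $\PP_y$, with $y_j=s_j$. Up to factors $1+o(1)$, the two observables in Step 1 become
$$
O_1=\prod_{j\le m}(1+z_1/s_j)(1+z_2/s_j^\theta),\qquad O_2=\int_0^{s_1}s^\alpha\prod_{j\le M}(1-s/s_j)(1-s^\theta/s_j^\theta)\ud s .
$$

\paragraph{Step 4: monotonicity.}
We use the Holley--Preston inequality \cite{KR}: if probability densities $f_1,f_2$ on $\R^m$ satisfy $f_1(s\wedge s')f_2(s\vee s')\ge f_1(s)f_2(s')$, then $f_2$ stochastically dominates $f_1$. The logarithm of $(v-u)(v^\theta-u^\theta)$ has a positive mixed derivative on $0<u<v$, and this region is closed under coordinatewise maxima and minima. Therefore $\PP_y$ increases stochastically with $y$. Moreover, $\PP_{\lambda y}$ is the image of $\PP_y$ under dilation by $\lambda$.

The observable $O_1$ is decreasing. The observable $O_2$ is increasing in $s_1,\dots,s_M$ and homogeneous of degree $\alpha+1$. Put $A_n^*(z_1,z_2)=\E_{y^*}O_1$ and $I_n^*=\E_{y^*}O_2$. Comparing $y$ with $\lambda^{\pm1}y^*$, we obtain $I_n=(1+o(1))I_n^*$ and
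$$
(1-o(1))A_n^*(z_1/\lambda,z_2/\lambda^\theta)\le A_n(z_1,z_2)\le(1+o(1))A_n^*(\lambda z_1,\lambda^\theta z_2).
$$
The quantities $A_n^*$ and $I_n^*$ do not depend on $V$, and $A_n^*$ is increasing in its arguments. Apply these bounds first to $V(x)=x$. Since $\lambda\to1$ and $\mathcal A$ is continuous, Step 2 gives $A_n^*/I_n^*\to\mathcal A$ on $(0,\infty)^2$. Applying them again to the given $V$ yields $A_n/I_n\to\mathcal A$ there. \qed

\section{The case of real analytic potentials}\label{sec:an}

For analytic potentials, hypothesis \eqref{eq:order} is automatic. The next statement is a local version of the structure theorem of Deift, Kriecherbauer and McLaughlin \cite{DKM}, and its proof uses the same quadratic equation.

\begin{thm}[Classification of the points of the support]\label{thm:an}
Let $x_0\in\supp\mu$, $x_0>0$, and suppose that $V$ is real analytic near $x_0$. Then $x_0$ is a point of order $p$ for some $p\in\{1,3,5,\dots\}\cup\{\frac32,\frac72,\frac{11}2,\dots\}$. In particular, Theorem \ref{thm:main} applies at $x_0$.
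\end{thm}

\begin{proof}
The function $Q=(V+\ell-H)/2$ is analytic near $x_0$. Let $\phi$ be smooth and supported near $x_0$. Varying $\mu$ by the maps $x\mapsto x+\varepsilon\phi(x)$ and using minimality, we find
$$
\iint\frac{\phi(x)-\phi(y)}{x-y}\ud\mu(x)\ud\mu(y)=2\int Q'\phi\ud\mu .
$$
By linearity this holds for complex $\phi$. Take $\phi(x)=\phi_0(x)/(z-x)$, with $z\notin\R$ and a cutoff $\phi_0$ equal to $1$ near $x_0$. Put $\mathcal C(z)=\int(z-x)^{-1}\ud\mu(x)$. Up to functions of $z$ holomorphic near $x_0$, the left side is $\mathcal C^2$ and the right side is $2Q'\mathcal C$. Hence $(\mathcal C-Q')^2$ extends holomorphically to a neighborhood of $x_0$, and is real on the real axis. It is not identically zero, since $x_0\in\supp\mu$.

Let $m\ge0$ be its order of vanishing. In the upper half-plane near $x_0$,
$$
\mathcal C(z)-Q'(z)=a(z-x_0)^{m/2}(1+O(z-x_0)),\qquad a^2\in\R\setminus\{0\},
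$$
where the last factor is a real power series. Thus $\mu$ has a density $\psi$ near $x_0$, and the boundary value of this function is $-\cE'/2-i\pi\psi$. We know that $\psi\ge0$ and $\cE\ge\cE(x_0)=0$. Looking to the right of $x_0$ gives $a/|a|\in\{-1,-i\}$. Looking to the left gives $i^ma/|a|\in\{1,-i\}$. The combination $a/|a|=-1$, $i^m=-1$ is excluded, because $\psi$ would vanish near $x_0$. The remaining cases are $m\equiv0\pmod4$, with $\psi>0$ on both sides, and $m\equiv1\pmod4$, with $\psi>0$ on exactly one side. In both cases \eqref{eq:order} holds with $p=m/2+1$ and $c=|a|$.
\end{proof}

\begin{remark}
In the bulk much less smoothness suffices. Suppose that $V$ is $C^{1+\gamma}$ near an interior point $x_0$ of $\supp\mu$, with $0<\gamma<1$. Then $\cU$ is harmonic in the upper half-plane and has $C^{1+\gamma}$ boundary values $Q$ near $x_0$. By Privalov's theorem its normal derivative $\pi\psi$ is H\"older continuous. So $x_0$ has order $1$ whenever $\psi(x_0)>0$.
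\end{remark}

\begin{remark}
Suppose that $[0,\delta]\subset\supp\mu$ and $V\in C^1[0,\delta]$ for some $\delta>0$. Then \eqref{eq:hardhyp} holds with some $c\ge0$, so the only hypothesis left in Theorem \ref{thm:hard} is $c\ne0$. Indeed, $\mu([0,e^u])=(g*\Pi_\mu)'(u)$ by Proposition \ref{prop:max}(a). By \eqref{eq:EL}, $\Pi_\mu$ is the sum of a $C^1$ function that is constant near $+\infty$ and has derivative $O(e^u)$, and a function that vanishes near $-\infty$. Inserting the series \eqref{eq:g} gives \eqref{eq:hardhyp} for every $\gamma<\min(\beta,1-\beta)$.
\end{remark}

\appendix

\section{The spaces $\cH_p$}

We write $U=U_p$ and $S=S_p$.

\begin{lem}\label{lem:A1}
Let $L\ge4$ and $\Lambda\ge0$. Let $f$ be an entire function with $\int_{-L}^L|f|^2\le1$ and $\log|f|\le U+\Lambda$ on $|z|\le L$. Then, with $C$ depending only on $p$,
$$
|f(z)|\le C(1+|z|)^p\exp\big(U(z)+C\Lambda L^{-1/2}(1+|z|)^{1/2}\big),\qquad|z|\le L/2 .
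$$
\end{lem}

\begin{proof}
The function $\log|f|-U$ is subharmonic in $\{|z|<L\}\setminus S$ and equals $\log|f|$ on $S$. Let $|z|<L$ and $z\notin\R$. In this domain, the harmonic measure of the circle seen from $z$ is at most $C(|z|/L)^{1/2}$. On $S$, the harmonic measure is dominated by that of $\mathbb C\setminus S$, whose density we call $\omega_z$. If $S=\R$, then $\omega_z$ is the Poisson kernel. Otherwise
$$
\omega_z(s)=\frac1{2\pi\sqrt{|s|}}\sum_\pm\frac{\Re\sqrt z}{\big|\sqrt z\pm i\sqrt{|s|}\big|^2},\qquad s<0 .
$$
In both cases $\|\omega_z\|_{L^{4/3}}\le C|\Im z|^{-1/4}$, as one checks after scaling to $|z|=1$. By the inequalities of Jensen and H\"older,
$$
\int_{-L}^L\omega_z\log^+|f|\le2\log\Big(1+\int_{-L}^L\omega_z|f|^{1/2}\Big)\le2\log\big(1+\|\omega_z\|_{L^{4/3}}\big).
$$
Hence
$$
|f(z)|\le C(1+|\Im z|^{-1/2})\exp\big(U(z)+C\Lambda(|z|/L)^{1/2}\big).
$$
To finish, apply the sub-mean value inequality for $|f|$ on the disc of radius $(1+|z|)^{1-p}$ about $z$. On this disc $U$ varies by $O(1)$.
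\end{proof}

For $F\in\cH_p$, we may apply the lemma to $F/\|F\|$ with $\Lambda=O(\log L)$ and let $L\to\infty$. This gives
\begin{equation}\label{eq:eval}
|F(z)|\le C\|F\|_{L^2(\R)}(1+|z|)^pe^{U(z)} .
\end{equation}
Consequently $\cH_p$ is complete and its point evaluations are bounded.

\begin{lem}\label{lem:A2}
The entire functions that satisfy \eqref{eq:fast} for some $C,c'>0$ are dense in $\cH_p$.
\end{lem}

\begin{proof}
Let
$$
v(z)=\frac1\pi\int_1^\infty\log|1+z/s|\,s^{-3/4}\ud s .
$$
The Riesz measure of $v$ is at most $\sigma_p$, so $U-v$ is continuous and subharmonic. The same integral over $(0,\infty)$ equals $4\sqrt2\,\Re z^{1/4}$. Therefore $v(z)\ge4|z|^{1/4}-C\log(2+|z|)$.

H\"ormander's theorem \cite[Theorem 4.4.4]{Hor} states that if $\varphi$ is subharmonic on $\mathbb C$ and $e^{-\varphi}$ is integrable near $0$, then there is an entire function $F_0$ with $F_0(0)=1$ and $\int_{\mathbb C}|F_0|^2e^{-\varphi}(1+|z|^2)^{-3}<\infty$. Take $\varphi=2(U-v)$. The sub-mean value inequality on discs of radius $(1+|z|)^{1-p}$ gives $|F_0(z)|\le Ce^{U(z)-|z|^{1/4}}$. In particular $F_0$ is bounded on $\R$.

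Given $F\in\cH_p$ and $0<\lambda<1$, put
$$
F_\lambda(z)=F(\lambda z)\,F_0\big((1-\lambda^p)^{1/p}z\big).
$$
Since $U$ is homogeneous of degree $p$, the function $F_\lambda$ satisfies \eqref{eq:fast}. As $\lambda\to1$, the first factor tends to $F$ in $L^2(\R)$, and the second tends to $1$ boundedly on $\R$. So $F_\lambda\to F$ in $\cH_p$.
\end{proof}

\end{document}
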